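\documentclass[reqno,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=640pt]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ND}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\mult}{mult}

\title[Normal Forms for Singularities with Non-Degenerate Newton Boundary]{Normal Forms for Complex Singularities with Non-Degenerate Newton Boundary: A Correction and a Short Proof}
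\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnold's lists cover each $\mu$-constant stratum of small modality by one polynomial family. B\"ohm, Marais and Pfister have stated an extension to every stratum containing a germ in two variables with non-degenerate Newton boundary. Their family is spanned by monomials from a regular basis of a special fiber. We show that their theorem is false as stated: for $x^6+y^9$, the family misses some right-equivalence classes and meets another one infinitely often. We then give a short proof of a corrected theorem with the same hypotheses, the same special fiber and the same number of parameters. The monomials above the Newton polygon are replaced by explicit Jacobian determinants, which stay independent in the local algebra for all non-degenerate coefficients. In particular, every such stratum does have a single polynomial normal form.
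\end{abstract}

\maketitle

\section{Introduction}

In \cite{A74,A76}, Arnold has arranged the isolated hypersurface singularities of small modality in \emph{normal forms}. A normal form is a family of polynomials which meets every right-equivalence class of a $\mu$-constant stratum, and meets it only finitely often. Here two germs are right-equivalent, written $f\sim g$, if they differ by a holomorphic change of coordinates.

In \cite{BMP20}, B\"ohm, Marais and Pfister consider all strata containing a convenient germ $f\in\C\{x,y\}$ with non-degenerate Newton boundary. Let $f_0$ be the sum of the terms of $f$ at the vertices of its Newton polygon, and let $e_1,\dots,e_n$ be the monomials on or above the polygon in a regular basis for $f_0$. Their main theorem\footnote{Theorem 3.20 of \cite{BMP20} in the version of October 2020. It is restated as \cite[Theorem 3.7]{BMP24}.} asserts that
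\begin{equation}\label{eq:linear}
f_0+\alpha_1e_1+\dots+\alpha_ne_n
\end{equation}
is a normal form of the stratum of $f$, and that its non-degenerate members with the Newton polygon of $f$ represent all germs of the stratum.

This statement cannot be proved, since it is false. A monomial basis of the local algebra of $f_0$ need not be a basis for other germs of the stratum. For $f=x^6+y^9$, this destroys both the covering property and the finiteness property.

In the present paper, we prove the theorem for a corrected family, with no further assumption on $f$. Its parameters are indexed by the lattice points $m\ge(2,2)$ on or under the polygon, which is Kouchnirenko's count of the modality \cite{K76}. The points on the polygon contribute their monomials to a principal part $p$. Each point under the polygon contributes a determinant $e_m(p)$ formed from $p$. All conclusions of \cite[Theorem 3.20]{BMP20} hold for this family. What is lost is linearity: the family has degree at most three in the parameters.

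The proof rests on one linear map, which sends the determinants to distinct Laurent monomials. They are therefore independent for all non-degenerate coefficients at once, and Pick's formula shows that there are enough of them. From the literature we take finite determinacy, Kouchnirenko's theorem, and the constancy of the equisingularity type along the stratum. We do not need the equisingular unfoldings, the smoothness of the stratum, the normal form theorem of \cite{BGM11}, or the case analysis of Puiseux expansions which enter \cite{BMP20}. No result of \cite{BMP20} is used.

Several ingredients have a history. The determinants are Sylvester forms in the sense of Jouanolou \cite{J97} (see \cite{BC22} for the toric case), and their duality with monomials is an instance of the transformation law for residues. Mattei \cite{M91} has described moduli by cocycles of vector fields tangent to the fibers of a function, and our linear map is an elementary version of this idea. With his method, Genzmer and Paul \cite{GP16} have obtained normal forms for topologically quasihomogeneous functions, and Loubani \cite{L18} for a class with two facets. These works concern right-left equivalence. Removing terms degree by degree is Arnold's method \cite{A74}; we use it in the form of complete transversals \cite{BKP97}. That non-degeneracy in suitable coordinates depends only on the equisingularity type is due to Garc\'ia Barroso, Lenarcik and P\l oski \cite{GLP07}. We give a direct proof of the version we need, concluding as they do with Kouchnirenko's theorem.

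Section~\ref{sec:prelim} fixes the notation and states the results we quote. Section~\ref{sec:counter} contains the counterexamples. In Section~\ref{sec:nf} we prove the corrected theorem (see Theorem~\ref{thm:main}) and describe what remains true of \eqref{eq:linear}. One self-contained step is postponed to Section~\ref{sec:equi}. Section~\ref{sec:ex} illustrates how the normal form is computed.

\section{Definitions and Preliminary Results}\label{sec:prelim}

We write $\OO=\C\{x,y\}$, $\m=\langle x,y\rangle$ and $z^u=x^{u_1}y^{u_2}$ for $u\in\Z^2$. For $g\in\m^2$, let $\Jac(g)=\langle g_x,g_y\rangle$ and $\mu(g)=\dim\OO/\Jac(g)$. A \emph{scaling} is an automorphism $x\mapsto c_1x$, $y\mapsto c_2y$.

\begin{defn}
A germ is \textbf{convenient} if its Newton polygon meets both axes. It has \textbf{non-degenerate Newton boundary} if, for each facet, the sum of its terms on that facet has no multiple factor other than $x$ and $y$.
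\end{defn}

\begin{notation}
Throughout, $f\in\m^2$ is convenient with non-degenerate Newton boundary. Its Newton polygon $\Gamma$ runs from $(0,b)$ to $(a,0)$, the sum of its terms at the vertices is $f_0$, and $\mu=\mu(f)$. We denote by $\ND$ the set of all germs with Newton polygon $\Gamma$ and non-degenerate Newton boundary.

Let $w_1,\dots,w_s$ be the linear forms equal to $1$ on the respective facets, and put $\nu=\min_iw_i$ on $\R^2$. Then $\nu(u+v)\ge\nu(u)+\nu(v)$, and $\nu$ is linear on the cone over each facet. The set $\{\nu\ge1\}$ is the epigraph of a strictly decreasing convex function $\gamma:\R\to\R$. The steepest facet has slope $-\kappa$, where $\kappa=b-\gamma(1)$. Hence $\nu(-1,k)$ has the sign of $k-\kappa$. We define $\kappa'$ in the same way with $x$ and $y$ exchanged.

Let $E_r$ and $E_{>r}$ be the ideals generated by the monomials $z^u\in\OO$ with $\nu(u)\ge r$ and $\nu(u)>r$. The \textbf{principal part} of $g\in E_1$ is the sum of its terms on $\Gamma$. We identify the space $V$ of principal parts with $E_1/E_{>1}$.
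\end{notation}

\begin{defn}
Put $\gr_r(g)=E_r/(E_r\cap\Jac(g)+E_{>r})$. A monomial basis of $\OO/\Jac(g)$ is \textbf{regular} if, for each $r$, its elements $z^u$ with $\nu(u)=r$ form a basis of $\gr_r(g)$.
\end{defn}

\begin{defn}
Write a holomorphic vector field $\xi$ as a sum of terms $cz^ux\partial_x$ and $cz^uy\partial_y$. It has \textbf{non-negative} (respectively \textbf{positive}) \textbf{filtration} if $\nu(u)\ge0$ (respectively $\nu(u)>0$) for all its terms.
\end{defn}

Such fields vanish at the origin, and a field of positive filtration maps $E_r$ into $E_{>r}$. Up to constants, the terms with $\nu(u)=0$ are $x\partial_x$ and $y\partial_y$, together with $y^\kappa\partial_x$ if $\kappa\in\N$, and $x^{\kappa'}\partial_y$ if $\kappa'\in\N$.

\begin{defn}\label{def:nf}
Consider the $(\mu+1)$-jets in $\m^2$ with Milnor number $\mu$. The \textbf{$\mu$-constant stratum} $K$ of $f$ consists of the germs whose jet lies in the same connected component of this set as the jet of $f$. A polynomial family $(F_\alpha)_{\alpha\in\C^n}$ of polynomials is a \textbf{normal form} of $K$ if
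\begin{enumerate}
\item every right-equivalence class of $K$ contains some $F_\alpha$,
\item each of these classes contains $F_\alpha$ for only finitely many $\alpha$,
\item the $\alpha$ with $F_\alpha\notin K$ lie in a proper hypersurface.
\end{enumerate}
\end{defn}

We quote the following three results.

\begin{theorem}[Finite determinacy, {\cite[Section I.2]{GLS07}}]\label{thm:det}
Let $g\in\m^2$ have Milnor number $\mu$. Then $\m^\mu\subset\Jac(g)$, and $g\sim g+h$ for all $h\in\m^{\mu+2}$. The $k$-jets of the germs equivalent to $g$ form an orbit of a connected algebraic group. Its tangent space at $g$ is $\m\Jac(g)$ modulo $\m^{k+1}$.
\end{theorem}

\begin{theorem}[{\cite{K76}; for the case of equality see \cite[Theorem 4.1]{GLP07}}]\label{thm:K}
Suppose the Newton polygon of $g$ runs from $(0,b)$ to $(a,0)$ and encloses, with the axes, the area $S$. Then $\mu(g)\ge2S-a-b+1$. Equality holds if and only if $g$ has non-degenerate Newton boundary.
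\end{theorem}

\begin{theorem}[{\cite{LR76}, \cite[Section 8.4]{BK86}, \cite[Section 3.8]{C00}}]\label{thm:LR}
In a smooth one-parameter family of polynomials in $\m^2$ with constant finite Milnor number, the zero curves have the same embedded topological type at the origin. Two reduced curve germs of the same topological type are equisingular. That is, there are bijections between their branches and between the infinitely near points lying on them, which preserve the order of the points, the property of being free, and the multiplicity of each branch at each point.
\end{theorem}

\begin{corollary}\label{cor:K}
We have $\ND\subset K$. If $g\in E_1$ contains the monomials $x^a$ and $y^b$, and $\mu(g)=\mu$, then $g\in\ND$.
\end{corollary}

\begin{proof}
All germs in $\ND$ have Milnor number $\mu$. Their jets form a connected set, since $\ND$ is defined in $E_1$ by the non-vanishing of a polynomial in the principal part. For the second claim, the polygon of $g$ has the same end points as $\Gamma$ and encloses at least the same area. By Theorem~\ref{thm:K}, the areas agree and $g$ is non-degenerate.
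\end{proof}

\section{Counterexamples to the Monomial Normal Form}\label{sec:counter}

Let $f=f_0=x^6+y^9$. This germ also satisfies the normalization condition of \cite{BMP20}. We give $x$ and $y$ the degrees $3$ and $2$. Since $\Jac(f_0)=\langle x^5,y^8\rangle$, there is only one monomial basis, and \eqref{eq:linear} is the family
\begin{equation}\label{eq:69}
x^6+y^9+\sum\alpha_{ij}x^iy^j,\qquad i\le4,\quad j\le7,\quad 3i+2j\ge18.
\end{equation}
The polynomial
\[
p=x^6-3x^4y^3-3x^2y^6+y^9=(x^2+y^3)(x^4-4x^2y^3+y^6)
\]
is reduced, so it lies in $\ND$. We have
\begin{equation}\label{eq:p}
y^2p_x=6x^5y^2-12x^3y^5-6xy^8,\qquad xp_y=-9x^5y^2-18x^3y^5+9xy^8 .
\end{equation}
Thus $3y^2p_x+2xp_y=-72x^3y^5$, and the basis monomial $x^3y^5$ lies in $\Jac(p)$.

\begin{prop}\label{prop:counter}
The family \eqref{eq:69} violates both (1) and (2) of Definition~\ref{def:nf}:
\begin{enumerate}
\item the germ $p+x^5y^2\in K$ is not equivalent to any of its members;
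\item its members $p+cx^4y^7$, $c\in\C$, are all equivalent.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $g\in\ND$ have principal part $q$, and let $\phi$ be an automorphism with $\phi(g)\in E_1$. The tangent cones of $g$ and $\phi(g)$ are multiples of $x^6$, so $\phi(x)$ has no linear term in $y$. Hence $\phi=\sigma\circ\psi$, where $\sigma$ is a scaling and
\[
\psi(x)=x+sy^2+(\text{degree}\ge5),\qquad\psi(y)=y+tx+(\text{degree}\ge4).
\]
It follows that
\begin{equation}\label{eq:psi}
\psi(g)=g+sy^2q_x+txq_y+(\text{degree}\ge20).
\end{equation}
Take $g=p+x^5y^2$. By \eqref{eq:p}, the coefficients of $x^5y^2$ and $xy^8$ in $\psi(g)$ are $1+6s-9t$ and $-6s+9t$. Their sum is $1$, so one of these monomials occurs in $\phi(g)$. Neither occurs in \eqref{eq:69}.

(2) The graded algebra $\OO/\Jac(p)$ has the Poincar\'e polynomial
\[
\frac{(1-T^{15})(1-T^{16})}{(1-T^3)(1-T^2)},
\]
of degree $26$. So $\Jac(p)$ contains all monomials of degree $>26$. It also contains $x^4y^7=xy^2\cdot x^3y^5$, which has degree $26$. If $h\in\Jac(p)$ is homogeneous of degree $d\ge26$, then $h=\xi p$ for a vector field $\xi$ of degree $d-18>0$. The time-one flow of $-\xi$ takes any germ $p+h+(\text{degree}>d)$ to a germ $p+(\text{degree}>d)$. Iterating and using Theorem~\ref{thm:det}, we obtain $p+cx^4y^7\sim p$.
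\end{proof}

\begin{remark}
A regular basis of a germ stays regular for nearby germs, but these may have further regular bases. The proof in \cite{BMP20} treats the set of regular bases as locally constant, and this is the step that fails. The polynomial $p$ is also a counterexample to \cite[Lemma 3.4]{BMP24}.
\end{remark}

\begin{remark}\label{rem:nofiber}
Choosing another special fiber $f_1\in\ND$ does not help. A monomial regular basis for $f_1$ has two elements of degree $18$ and one element $e$ of degree $19$. Suppose the associated linear family covers $K$. By \eqref{eq:psi}, equivalences act on principal parts by scalings. Since both $f_0$ and $p$ are reached, the two elements of degree $18$ are $x^4y^3$ and $x^2y^6$. So the coefficients of $x^6$ and $y^9$ are constant in the family.

Now $e$ is one of $x^5y^2$, $x^3y^5$, $xy^8$, so $e\in\Jac(q)$ for some $q\in\{f_0,p\}$. Choose $h\notin\Jac(q)$ of degree $19$, and let $h_1$ be the part of $f_1$ of degree $19$. If $\sigma\psi(q+ch)$ belongs to the family, then $\sigma$ is one of finitely many scalings, and $ch\equiv\sigma^{-1}(h_1)$ modulo $\Jac(q)$. This holds for only finitely many $c$, a contradiction.
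\end{remark}

The monomials on the polygon need care as well.

\begin{example}
For $f=x^3+y^6$, the family \eqref{eq:linear} is $x^3+\alpha xy^4+y^6$. The germ $x^3+xy^4$ lies in $K$, since $x\mapsto x+y^2$ takes it into $\ND$. As above, an equivalence with a member of the family would act on principal parts by $x\mapsto c_1x+cy^2$, $y\mapsto c_2y$. The absence of $x^2y^2$ forces $c=0$, and then $y^6$ is absent too. So this germ is missed.
\end{example}

\section{Normal Forms for Germs with a Non-Degenerate Newton Boundary}\label{sec:nf}

We return to an arbitrary $f$. We first construct the replacements for the monomials above $\Gamma$, then treat the principal part, and finally combine the two.

\begin{notation}
Let $L$ be the set of $m\in\Z^2$ with $m_1,m_2\ge1$ and $\nu(m)\le1$, and put $d_m=2-\nu(m)$. Let $M\subset L$ be the subset where $m_1,m_2\ge2$. We write $M_0=M\cap\Gamma$ and $M_+=M\setminus\Gamma$.
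\end{notation}

\begin{defn}\label{def:e}
For $m\in L$, let $\hat m=m/\nu(m)$ be the point of $\Gamma$ on the ray through $m$. Split $g\in E_1$ as $g=g'+g''$, where $g'$ is the sum of the terms whose $x$-exponent is at least $\hat m_1$. We define
\[
e_m(g)=x^{1-m_1}y^{1-m_2}\,(g'_xg''_y-g'_yg''_x).
\]
\end{defn}

An exponent $v$ of $g''$ satisfies $v_2\ge\gamma(v_1)>\hat m_2\ge m_2$. So $x^{m_1}$ divides $g'$ and $y^{m_2}$ divides $g''$. Put $P=xg_x$ and $Q=yg_y$, and define $P',Q'$ and $P'',Q''$ in the same way from $g'$ and $g''$. Then $e_m(g)=z^{-m}(P'Q''-Q'P'')$ is holomorphic, and
\begin{equation}\label{eq:two}
e_m(g)=z^{-m}(Q''P-P''Q)=z^{-m}(-Q'P+P'Q).
\end{equation}

\begin{lemma}\label{lem:e}
Let $g\in E_1$ have principal part $p$, and let $m\in L$.
\begin{enumerate}
\item We have $e_m(g)\in E_{d_m}$ and $e_m(g)-e_m(p)\in E_{>d_m}$.
\item If $m\notin M$, then $e_m(g)=\xi g$ for a vector field $\xi$ of non-negative filtration. If also $m\notin\Gamma$, the filtration is positive.
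\end{enumerate}
\end{lemma}

\begin{proof}
(1) The exponents of $e_m(g)$ have the form $u+v-m$, where $u$ is an exponent of $g'$ and $v$ one of $g''$. Since $v_1<\hat m_1\le u_1$, convexity gives
\[
\gamma(u_1+v_1-\hat m_1)\le\gamma(u_1)+\gamma(v_1)-\gamma(\hat m_1)\le u_2+v_2-\hat m_2 .
\]
So $\nu(u+v-\hat m)\ge1$, with strict inequality unless $u,v\in\Gamma$. Adding $\nu(\hat m-m)=1-\nu(m)$ proves both claims.

(2) Suppose $m_1=1$. By \eqref{eq:two}, we can take $\xi=z^{-m}(Q''x\partial_x-P''y\partial_y)$. This is a sum of multiples of the fields $z^{v-m}(v_2x\partial_x-v_1y\partial_y)$, where $v$ is an exponent of $g''$. If $v_1\ge1$, then $v-m\in\N^2$, and $v\ne m$ if $m\notin\Gamma$. If $v_1=0$, the field is $v_2y^{v_2-m_2}\partial_x$. Here $v_2-m_2\ge b-\gamma(1)=\kappa$, with strict inequality if $m\notin\Gamma$. For $m_2=1$, argue in the same way with the second expression in \eqref{eq:two}.
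\end{proof}

The following proposition is the key step. It holds at every point of $\ND$.

\begin{prop}\label{prop:basis}
Let $g\in\ND$ have principal part $p$.
\begin{enumerate}
\item For each $r\ge1$, the $e_m(p)$ with $m\in M$ and $d_m=r$ form a basis of $\gr_r(g)$.
\item Every $h\in E_1\cap\Jac(g)$ equals $\xi g$ for a vector field $\xi$ of non-negative filtration. If $h\in E_{>1}$, the filtration can be chosen positive.
\end{enumerate}
\end{prop}

\begin{proof}
Let $I=\langle P,Q\rangle\subset E_1$.

\emph{Step 1: $\dim E_1/I=|L|$.} Additivity of intersection numbers and Theorem~\ref{thm:K} give
\[
\dim\OO/\langle xg_x,yg_y\rangle=1+(b-1)+(a-1)+\mu=2S .
\]
Let $L$ have $i_0$ points under $\Gamma$ and $i_1$ points on $\Gamma$. Pick's formula gives $2S=2i_0+i_1+a+b-1$. Subtracting $\dim\OO/E_1=i_0+a+b-1$ leaves $i_0+i_1$.

\emph{Step 2: the $e_m(g)$, $m\in L$, form a basis of $E_1/I$.} The $\OO$-module
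\[
H=\OO[1/xy]\big/\bigl(\OO[1/x]+\OO[1/y]\bigr)
\]
has the $\C$-basis $z^{-m}$, $m_1,m_2\ge1$. Since $I$ contains powers of $x$ and $y$, every $h\in\OO$ can be written as
\[
h=A_1P+B_1Q=A_2P+B_2Q,\qquad A_1,B_1\in\OO[1/x],\quad A_2,B_2\in\OO[1/y].
\]
As $P$ and $Q$ are coprime, $(A_1-A_2,B_1-B_2)=c\cdot(Q,-P)$ with $c\in\OO[1/xy]$. For the same reason, other choices change $c$ by an element of $\OO[1/x]+\OO[1/y]$. So $\rho(h)=c$ defines an $\OO$-linear map $\rho:\OO\to H$, which vanishes on $I$. The two expressions in \eqref{eq:two} are representations of this kind, and they give
\[
\rho(e_m(g))=z^{-m}.
\]
Hence the $e_m(g)$ are independent modulo $I$, and by Step 1 they form a basis. Every $h\in E_1$ therefore has an expansion
\begin{equation}\label{eq:exp}
h=AP+BQ+\sum_{m\in L}\lambda_m(h)\,e_m(g),\qquad\rho(h)=\sum_{m\in L}\lambda_m(h)\,z^{-m},
\end{equation}
with $A,B\in\OO$ and $\lambda_m(h)\in\C$. Moreover,
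\begin{equation}\label{eq:jac}
h\in\Jac(g)\iff\lambda_m(h)=0\ \text{ for all }m\in M.
\end{equation}
Indeed, if $h\in\Jac(g)$, then $xyh\in I$, so $xy\rho(h)=0$. The converse follows from Lemma~\ref{lem:e}(2).

\emph{Step 3: $\lambda_m$ vanishes on $E_{>d_m}$.} Since $I$ contains a power of $\m$, it suffices to consider a monomial $z^u$ with $\nu(u)>d_m$. Then $\nu(u+m)>2$. So $u+m=tv+t'v'$ for adjacent vertices $v,v'$ of $\Gamma$ and numbers $t,t'\ge0$ with $t+t'>2$. We may assume $t>1$. The lattice point
\[
m^*=u+m-v=(t-1)v+t'v'
\]
has positive coordinates, because $u+m$ does. It is not in $L$, because $\nu(m^*)=t+t'-1>1$.

By $\OO$-linearity, the coefficient of $z^{-m}$ in $\rho(z^u)$ is the coefficient of $(xy)^{-1}$ in $\rho(z^{u+m-(1,1)})$. Since $u+m=v+m^*$, it is also the coefficient of $z^{-m^*}$ in $\rho(z^v)$. This is zero by \eqref{eq:exp}, as $z^v\in E_1$.

\emph{Step 4: conclusion.} By Step 3, the expansion of $h\in E_r$ involves only points $m$ with $d_m\ge r$. Consider the map $h\mapsto(\lambda_m(h))_{m\in M,\,d_m=r}$ on $E_r$. By Step 3 and Lemma~\ref{lem:e}(1), it kills $E_{>r}$ and sends the $e_m(p)$ in (1) to the unit vectors. By \eqref{eq:jac}, it kills $E_r\cap\Jac(g)$. Conversely, if $h$ lies in its kernel, then $h'=\sum_{m\in M}\lambda_m(h)e_m(g)$ lies in $E_{>r}$, and $h-h'\in E_r\cap\Jac(g)$. This proves (1).

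The first claim of (2) follows from \eqref{eq:exp}, \eqref{eq:jac} and Lemma~\ref{lem:e}(2). If $h\in E_{>1}$, only points $m\notin\Gamma$ occur in \eqref{eq:exp}, so $AP+BQ\in E_{>1}$. The coefficients of $x^a$ and $y^b$ then show that $A,B\in\m$. Hence $Ax\partial_x+By\partial_y$ has positive filtration as well.
\end{proof}

We now turn to the principal part. The scalings preserve $E_1$ and $E_{>1}$. So do the \emph{shears} $x\mapsto x+cy^\kappa$ (if $\kappa\in\N$) and $y\mapsto y+cx^{\kappa'}$ (if $\kappa'\in\N$). Let $G\subset\operatorname{GL}(V)$ be the group which these maps generate. Every vector field of non-negative filtration acts on $V$ as an element of the Lie algebra $\mathfrak g$ of $G$. Put
\[
\Sigma=f_0+\operatorname{span}_\C\{z^m\mid m\in M_0\}\subset V.
\]

\begin{lemma}\label{lem:slice}
Suppose $(1,1)\notin\Gamma$. For every $p\in V\cap\ND$, the set $Gp\cap\Sigma$ is finite and non-empty.
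\end{lemma}

\begin{proof}
Membership in $\Sigma$ prescribes the coefficients at $(0,b)$ and $(a,0)$, at $(1,b-\kappa)$ if $\kappa\in\N$, and at $(a-\kappa',1)$ if $\kappa'\in\N$.

\emph{Case 1: $\Gamma$ is not a single segment of slope $-1$.} Suppose $\kappa\in\N$. On the facet through $(0,b)$, the polynomial $p$ equals $y^bq(x/y^\kappa)$, where $q$ has simple roots. The shear replaces $q(t)$ by $q(t+c)$. It changes neither the leading coefficient of $q$ nor any coefficient off this facet. We call this end of $\Gamma$ \emph{short} if $\deg q=1$ and \emph{long} if $\deg q\ge2$. Put $v=(1,b-\kappa)$ if the end is short, and $v=(0,b)$ if it is long or $\kappa\notin\N$. Define $v'$ in the same way at the other end. Then $v$ and $v'$ are distinct vertices, hence linearly independent.

If both shears exist, they act on different facets and commute on $V$. So every element of $G$ is obtained by applying first shears at the long ends, then a scaling, and then shears at the short ends. At each stage, the choices leading into $\Sigma$ form a finite non-empty set:
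\begin{itemize}
\item At a long end, the coefficient at $(1,b-\kappa)$ must become zero, that is, $q'(c)=0$. Then $q(c)\ne0$, since the roots of $q$ are simple.
\item The scaling must give the non-zero coefficients at $v$ and $v'$ their prescribed non-zero values.
\item At a short end, exactly one shear gives $q(0)$ its prescribed value.
\end{itemize}

\emph{Case 2: $p$ is a binary form of degree $n\ge3$.} Here $G$ is the image of $\operatorname{GL}_2(\C)$. For a basis $\sigma,\tau$ of $\C^2$,
\[
p(x\sigma+y\tau)=p(\sigma)x^n+dp_\sigma(\tau)x^{n-1}y+\dots+dp_\tau(\sigma)xy^{n-1}+p(\tau)y^n .
\]
As $p$ has simple roots, $R([\sigma])=\ker dp_\sigma$ defines a map $R:\mathbb P^1\to\mathbb P^1$ of degree $n-1$. By Euler's formula, its fixed points are the $n$ roots of $p$. So the form above lies in $\Sigma$ only if $R$ exchanges $[\sigma]$ and $[\tau]$. Each pair of distinct points exchanged by $R$ yields finitely many suitable bases, and at least one.

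With $q(t)=p(t,1)$ we have $R(t)=t-nq(t)/q'(t)$, so $R'=1-n$ at each root. As $(1-n)^2\ne1$, the roots are simple fixed points of $R\circ R$. This map has $(n-1)^2+1>n$ fixed points, counted with multiplicity. Hence the exchanged pairs form a finite non-empty set.
\end{proof}

The last ingredient is the following fact, which is proved in Section~\ref{sec:equi}.

\begin{prop}\label{prop:polygon}
Every germ in $K$ is right-equivalent to a germ in $\ND$.
\end{prop}

We can now state and prove the corrected normal form theorem.

\begin{theorem}\label{thm:main}
Let $f\in\m^2$ be a convenient germ with non-degenerate Newton boundary $\Gamma$, and let $f_0$ be the sum of its terms at the vertices of $\Gamma$. For $\alpha\in\C^M$, put
\[
p_\alpha=f_0+\sum_{m\in M_0}\alpha_mz^m,\qquad F_\alpha=p_\alpha+\sum_{m\in M_+}\alpha_m\,e_m(p_\alpha).
\]
Then $(F_\alpha)$ is a normal form of the $\mu$-constant stratum $K$ of $f$. The germ $F_\alpha$ lies in $K$ if and only if it has Newton polygon $\Gamma$ and non-degenerate Newton boundary. Up to right-equivalence, these members give all germs in $K$.
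\end{theorem}

\begin{proof}
If $(1,1)\in\Gamma$, then $M=\emptyset$ and $\mu=1$, and the theorem is the Morse lemma. So assume $(1,1)\notin\Gamma$.

\emph{The exceptional hypersurface.} By Lemma~\ref{lem:e}(1), the germ $F_\alpha$ lies in $E_1$ and has principal part $p_\alpha$, which contains $x^a$ and $y^b$. By Corollary~\ref{cor:K}, we have $F_\alpha\in K$ if and only if $F_\alpha\in\ND$. This fails precisely where a vertex coefficient of $p_\alpha$ or the discriminant of one of its facets vanishes. None of these polynomials vanishes at $\alpha=0$, since $f_0$ is a binomial on each facet.

\emph{Every class is met.} Let $g\in K$. By Proposition~\ref{prop:polygon}, Lemma~\ref{lem:slice} and Corollary~\ref{cor:K}, we may assume that $g\in\ND$ and that its principal part $p$ lies in $\Sigma$. This fixes the $\alpha_m$ for $m\in M_0$. The values of $\nu$ on $\Z^2$ lie in a discrete subgroup of $\R$, and we let $r$ run through its elements $>1$. Suppose that
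\[
g\equiv p+\sum_{m\in M_+,\ d_m<r}\alpha_me_m(p)\pmod{E_r},
\]
which is true for the first $r$. By Proposition~\ref{prop:basis}, there are numbers $\alpha_m$ for $d_m=r$, and a field $\xi$ of positive filtration with $\xi g\in E_r$, such that
\[
g-\xi g\equiv p+\sum_{m\in M_+,\ d_m\le r}\alpha_me_m(p)\pmod{E_{>r}} .
\]
The time-one flow of $-\xi$ takes $g$ to $g-\xi g+\frac12\xi(\xi g)-\cdots$. This is congruent to $g-\xi g$ modulo $E_{>r}$, because $\xi E_r\subset E_{>r}$. We replace $g$ by this germ and pass to the next $r$. After finitely many steps $g\equiv F_\alpha$ modulo $\m^{\mu+2}$, so $g\sim F_\alpha$ by Theorem~\ref{thm:det}.

\emph{Every class is met finitely often.} For $g\in K$, the set $\{\alpha\mid F_\alpha\sim g\}$ is constructible by Theorem~\ref{thm:det}. If it is infinite, it contains a holomorphic arc $\alpha(t)$ with $\dot\alpha(t)\ne0$. Write $F_t$ and $p_t$ for $F_{\alpha(t)}$ and $p_{\alpha(t)}$. Then $F_t\in\ND$, and $\dot F_t\in E_1\cap\Jac(F_t)$, since the arc runs in one orbit.

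Reducing Proposition~\ref{prop:basis}(2) modulo $E_{>1}$ gives $\dot p_t\in\mathfrak gp_t$. On a subarc where $\dim\mathfrak gp_t$ is constant, we can write $\dot p_t=X_tp_t$ with $X_t\in\mathfrak g$ holomorphic in $t$. Integrating shows that $p_t$ stays in one $G$-orbit. By Lemma~\ref{lem:slice}, it is therefore a constant $p$. Thus
\[
\dot F_t=\sum_{m\in M_+}\dot\alpha_m(t)\,e_m(p)\in\Jac(F_t).
\]
Let $r$ be the least $d_m$ with $\dot\alpha_m(t)\ne0$. The terms with $d_m=r$ give a non-trivial relation in $\gr_r(F_t)$, contradicting Proposition~\ref{prop:basis}(1).
\end{proof}

We finish the section with two statements on what remains true for monomials.

\begin{remark}
The proof uses the $e_m(p)$ only through Proposition~\ref{prop:basis}(1). Suppose that one set of monomials above $\Gamma$ gives a basis of $\gr_r(g)$ for all $r>1$ and all $g\in\ND$. Then these monomials may replace the $e_m(p_\alpha)$, and the normal form becomes linear in $\alpha$. By Remark~\ref{rem:nofiber}, this cannot always be arranged.
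\end{remark}

\begin{corollary}
For every monomial regular basis for $f_0$, the family \eqref{eq:linear} has $|M|$ parameters. It meets the class of every germ whose jet of sufficiently high order lies in a suitable Zariski open neighborhood of $f_0$ in $E_1$.
\end{corollary}

\begin{proof}
The $e_i$ form a basis of $E_1/(E_1\cap\Jac(f_0))$, so $n=|M|$ by Proposition~\ref{prop:basis}(1). Work with $k$-jets for large $k$, and let $G_1$ be the algebraic group of jets of automorphisms preserving $E_1$. By Proposition~\ref{prop:basis}(2), the morphism
\[
G_1\times\C^n\to E_1/\m^{k+1},\qquad(\phi,\alpha)\mapsto\phi\Bigl(f_0+\sum\alpha_ie_i\Bigr)
\]
is a submersion at $(\mathrm{id},0)$. Hence its image contains a Zariski open neighborhood of $f_0$, and Theorem~\ref{thm:det} applies.
\end{proof}

\section{Equisingularity and the Newton Polygon}\label{sec:equi}

In this section we prove Proposition~\ref{prop:polygon}, by carrying the coordinate axes from $f$ to an equisingular germ. For infinitely near points and Noether's formula we refer to \cite[Chapter 3]{C00}.

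\begin{proof}[Proof of Proposition~\ref{prop:polygon}]
Let $g\in K$. The jets with Milnor number $\mu$ form a constructible set, so the jets of $f$ and $g$ are joined in it by a piecewise smooth path. By Theorems~\ref{thm:det} and~\ref{thm:LR}, the curves $C=\{f=0\}$ and $C'=\{g=0\}$ are equisingular. We mark corresponding branches and points by a prime.

Let $\ell$ be a coordinate axis. It is smooth and not a branch of $C$. So the points which it shares with $C$ form a finite chain $O_0,\dots,O_k$, consisting of the origin followed by free points. Extend $O_0',\dots,O_k'$ by a general point in the first neighborhood of $O_k'$. This point is free and does not lie on $C'$. Like every chain of free points, the extended chain lies on a smooth curve $\ell'$. For each branch $B$ of $C$, Noether's formula gives
\[
(\ell'\cdot B')=\sum_{i=0}^k\mult_{O_i'}B'=\sum_{i=0}^k\mult_{O_i}B=(\ell\cdot B).
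\]

The two axes pass through different points in the first neighborhood of the origin. By construction, so do the two curves $\ell'$. Hence these curves are transversal, and we take them as coordinate axes for $g$.

The Newton polygon of a branch is the segment whose intercepts are its intersection numbers with the axes, and the polygon of a product is the Minkowski sum of the polygons of its factors \cite[Section 2]{GLP07}. So, in the new coordinates, $g$ has Newton polygon $\Gamma$. Since $\mu(g)=\mu$, Corollary~\ref{cor:K} gives $g\in\ND$.
\end{proof}

\section{Computing the Normal Form}\label{sec:ex}

To write down $F_\alpha$, one lists the points of $M$ and computes one $2\times2$ determinant for each point of $M_+$. No standard basis is needed.

\begin{example}
For $f=x^3+y^6$, we have $M=M_0=\{(2,2)\}$. Theorem~\ref{thm:main} gives $x^3+\alpha x^2y^2+y^6$, which is Arnold's normal form $J_{10}$.
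\end{example}

\begin{example}
For $f_0=x^a+y^b$, we have $e_{(i,j)}(f_0)=ab\,x^{a-i}y^{b-j}$. As $(i,j)$ runs through $M_+$, these are, up to the factor $ab$, the monomials above $\Gamma$ in \eqref{eq:linear}. So the determinants are deformations of those monomials.

For $x^6+y^9$, the principal part is $p=x^6+Ax^4y^3+Bx^2y^6+y^9$. The monomial $x^3y^5$ of Section~\ref{sec:counter} is replaced by
\[
e_{(3,4)}(p)=18\,\bigl(2Bx^5y^2+(3+AB)x^3y^5+2Axy^8\bigr).
\]
Take coordinates with respect to $x^5y^2$, $x^3y^5$, $xy^8$. The determinant of $y^2p_x$, $xp_y$ and $x^3y^5$ is $6(AB-9)$, which vanishes at the counterexample $A=B=-3$. The determinant of $y^2p_x$, $xp_y$ and $e_{(3,4)}(p)$ is
\[
108\,(A^2B^2-4A^3-4B^3+18AB-27).
\]
This is $108$ times the discriminant of $t^3+At^2+Bt+1$, so it vanishes only outside the stratum.
\end{example}

\end{document}
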